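\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\DD}{{\cal D}}
\newcommand{\pth}{\mathit{path}}
\newcommand{\pr}{\mathit{par}}
\newcommand{\lca}{\mathit{LCA}}

\begin{document}

\title{A Simpler Parallel Algorithm for Dynamic DFS in\\ Undirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A depth first search (DFS) tree of an undirected graph with $n$ vertices and $m$
edges may have to change almost entirely when one edge or vertex is inserted or
deleted. Khan~\cite{Khan17} showed that a new DFS tree can still be found in
$O(\log^3 n)$ time by $n$ processors of an EREW PRAM, with the help of a data
structure of size $O(m)$ that $m$ processors build in $O(\log n)$ time.
His algorithm describes each unvisited component by subtrees of the old tree
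and a single path, and needs a long case analysis to prevent a second path
from appearing.

We give a short, self-contained proof of the same theorem. We allow a component
to have four paths, provided that no subtree is adjacent to more than two of
them. Two elementary lemmas suffice to maintain this weaker invariant, and the
algorithm has only two kinds of traversal.
\end{abstract}

\section{Introduction}
Depth first search has been a basic tool of graph algorithms since the work of
Tarjan~\cite{Tarjan72}. Let $G$ be a connected undirected graph with $n$
vertices and $m$ edges. A rooted spanning tree of $G$ is a {\em DFS tree}
exactly when every edge of $G$ joins a vertex to one of its ancestors.
Such a tree can be computed sequentially in $O(m+n)$ time.

In the dynamic setting the graph changes, and we want a DFS tree of the new
graph at a cost well below that of starting afresh. A single change can affect
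the parents of $\Omega(n)$ vertices. So the natural goal for a parallel algorithm
is polylogarithmic time with $n$ processors. This paper gives a simple
deterministic algorithm that meets this goal.

\subsection{Existing results}
Reif~\cite{Reif85} proved that it is $P$-complete to compute the DFS order
dictated by given adjacency lists. When any DFS tree is acceptable,
Aggarwal and Anderson~\cite{AA88} placed the problem in {\em RNC} by a reduction
to weighted matching, and Chatterjee et al.~\cite{CGGRT26} recently showed that
weighted bipartite matching is in {\em NC}. These methods need a large polynomial
number of processors. With nearly linear work, Ghaffari, Grunau and
Qu~\cite{GGQ23} achieve depth $\sqrt n$ up to logarithmic factors.

Baswana et al.~\cite{BCCK16} showed how to repair a DFS tree after an update in
$n\,\mathrm{polylog}\,n$ time, by {\em rerooting} some of its subtrees.
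Baswana, Gupta and Tulsyan~\cite{BGT18} later gave a much simpler algorithm.
Both algorithms are sequential.

The parallel algorithm is due to Khan~\cite{Khan17}, and we know of no
simplification of it. It uses three basic traversals and a {\em heavy subtree
traversal}. The latter tries three scenarios in turn. If all three fail, a special
case modifies the last of them and extends it in one of three further ways.

\subsection{Our Results}
An {\em update} inserts or deletes one edge or one vertex. A new vertex may arrive
with any set of edges. If the update disconnects the graph, we report a DFS tree
of each connected component. We give a new proof of the main theorem
of~\cite{Khan17}, with the same bounds and in the same model, the exclusive read
exclusive write (EREW) PRAM.

\begin{theorem}\label{thm:main}
From an undirected graph and a DFS tree of it, an EREW PRAM with $m$ processors
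can build a data structure of size $O(m)$ in $O(\log n)$ time. Given this structure
and any one update, an EREW PRAM with $n$ processors can compute a DFS tree of the
updated graph in $O(\log^3 n)$ time. Both algorithms are deterministic.
\end{theorem}

The only results we use without proof are parallel sorting, prefix computation
and the numbering of a tree. As in~\cite{Khan17}, the algorithm also gives a fully
dynamic parallel algorithm and a semi-streaming algorithm.

\subsection{Overview}
The new tree is grown one path at a time. Each component of the unvisited graph
consists of a few paths of the old tree together with whole subtrees of the old
tree. A {\em phase} visits all these paths, by repeatedly halving one of them, and
it halves the bound on the size of the subtrees. The difficulty is that to reach a
path we may have to walk through a subtree, and this leaves a new path behind.

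Most of the case analysis in~\cite{Khan17} serves to keep at most one path in each
component. We count instead the paths adjacent to each {\em subtree}, and allow two.
A walk through a small subtree can be arranged to cut it off from an old path. So a
small subtree is walked through at most twice in a phase, and what remains of it
satisfies the invariant again (Lemma~\ref{lem:cross}). In a large subtree we must
avoid leaving new paths next to the old ones. For this we try three explicit walks
(Lemma~\ref{lem:heavy}). They may leave two paths in a component of their own, and
this freedom removes the special case.

Several ingredients come from earlier work. The reduction to rerooting and the
components property are from~\cite{BCCK16}, and path halving goes back
to~\cite{AA88}. From~\cite{Khan17} we take the phases, the sorted adjacency lists,
and the {\em disconnecting traversal}, which leaves a subtree by an extreme edge.
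The second and third walks of Lemma~\ref{lem:heavy} are modelled on his $p$
traversal and root traversal. What is new is the invariant, the two lemmas, and the
counting argument that combines them.

\section{Preliminaries}
Let $T$ be the given DFS tree. We add a dummy vertex $r$, adjacent to all vertices
(including any inserted one), and make it the parent of the root of $T$. Removing
$r$ from a DFS tree rooted at $r$ leaves a DFS tree of each connected component of
the real graph. Ancestors and descendants always refer to $T$, and every vertex is
an ancestor of itself. We use the following notation.
\begin{itemize}
\item $\pr(v)$ is the parent of $v$, and $\lca(x,y)$ is the lowest common ancestor
of $x$ and $y$.
\item $T(v)$ is the set of descendants of $v$. A {\em subtree} always means a set
of this form.
\item $\pth(x,y)$ is the path from $x$ to $y$ in $T$. It is {\em vertical} if one
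end is an ancestor of the other.
\item $T^*$ is the DFS tree under construction. Its vertices are {\em visited}.
\end{itemize}
We identify a vertex set with the subgraph of $G$ that it induces, and $|P|$ counts
the vertices of a path $P$. Logarithms are to base $2$. A set is {\em downward
closed} if it contains all descendants of its vertices. Since $T$ is a DFS tree,
{\em disjoint subtrees are never adjacent}. So the components of a downward closed
set are subtrees.

The graph is accessed through a data structure $\DD$ with one kind of query.
When a vertex $v$ {\em queries} a vertical path $P$, it learns the highest and the
lowest vertex of $P$ that is both a neighbor and an ancestor of $v$, if there is
one.

\begin{lemma}[Components Property~\cite{BCCK16}]\label{lem:comp}
Let $W$ be a path starting at $x$ in a connected graph $K$. For each component $K'$
of $K-W$, let $t$ be the last vertex of $W$ with a neighbor in $K'$, and let $x'$ be
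such a neighbor. Hang from $t$ any DFS tree of $K'$ rooted at $x'$. The result is a
DFS tree of $K$ rooted at $x$.
\end{lemma}
\begin{proof}
An edge lies within $W$, lies within some $K'$, or joins some $K'$ to a vertex of
$W$ no later than $t$. In each case one end is an ancestor of the other in the new
tree.
\end{proof}

We call $x'$ the {\em entry} of $K'$. Thus we may add to $T^*$ any path that starts
at the entry of a component of the unvisited graph and stays in that component.
The components that remain can then be treated independently.

\section{Reduction Algorithm}\label{sec:reduction}
Let $G'$ be the updated graph. We start $T^*$ with a path $W$ defined by a vertex
$q$, as follows.
\begin{enumerate}
\item \textbf{An edge is inserted or deleted.} Let $q$ be an end of the edge of
smallest depth, and let $W=\pth(r,q)$.
\item \textbf{A vertex $q$ is deleted.} Let $W=\pth(r,\pr(q))$.
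\item \textbf{A vertex $u$ is inserted.} Let $q$ be a neighbor of $u$, other than
$r$ if possible, and let $W$ be $\pth(r,q)$ followed by $u$.
\end{enumerate}
In each case $W$ is a path of $G'$, and $G'-W$ is the same graph as $G-\pth(r,q)$.
Its components are therefore subtrees, and the update changes no edge inside them.

To find their entries, every vertex outside $W$ needs its last neighbor on $W$
in $G'$. Among the edges between $W$ and $G'-W$, only those at the last vertex of
$W$ can be new or deleted, and the update lists them. All others lead from a subtree
to an ancestor. So two queries per vertex suffice, one to $W$ without its last vertex
and one to that vertex (unless it is $u$).

By Lemma~\ref{lem:comp}, it remains to {\em reroot} disjoint subtrees, that is, to
find a DFS tree of each one rooted at its entry. From now on we work in $G$.

\section{Rerooting a DFS tree}\label{sec:reroot}
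A {\em frame} of a vertex set $X$ is a set $F$ of disjoint vertical paths in $X$
whose removal from $X$ leaves a downward closed set. The components of that set are
the {\em subtrees of the frame}. The frame is {\em thin} if
\begin{center}
$|F|\le 4$, and each of its subtrees is adjacent to at most two of its paths.
\end{center}
Each component of $X$ inherits a frame, formed by the paths that it contains, and
this frame is thin if $F$ is. A connected set with an empty frame is a subtree.
Empty paths are always discarded.

\subsection*{Algorithm}
The algorithm runs in {\em phases}, with parameters $N=n,\,n/2,\,n/4,\dots$
When a phase begins, the following holds.
\begin{itemize}
\item[(P)] Every component of the unvisited graph has a thin frame whose subtrees
have at most $N$ vertices each.
\end{itemize}
For the first phase we take empty frames.

The paths of these frames are the {\em spines} of the phase. The unvisited part of a
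spine will always be a vertical path, which we still call a spine. A {\em block} is
a component of the graph obtained from the unvisited graph by removing the spines.
It is {\em heavy} if it has more than $N/2$ vertices, and {\em light} otherwise.
Each block $D$ carries a thin frame $F_D$ of its own, and we maintain two invariants.
\begin{itemize}
\item[(I1)] If $D$ is adjacent to $s\ge 1$ spines, then $s+|F_D|\le 2$.
\item[(I2)] If $D$ is heavy, then $F_D$ is empty, so $D$ is a subtree.
\end{itemize}
When the phase begins, the blocks are the subtrees in (P). We give them empty
frames, and both invariants hold.

A phase is a sequence of {\em stages}. In a stage, every component $K$ of the
unvisited graph that contains a spine adds to $T^*$ one path $W$, starting at its
entry $x$. It uses the {\em heavy traversal} if $x$ lies in a heavy block, and the
{\em light traversal} otherwise. The path $W$ meets at most one block $D$. We shall
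give a thin frame of $D-W$, from which the new blocks inherit their frames. The
invariants for the other blocks are unaffected, since spines only shrink. The phase
ends when no spine is left.

A heavy block $D$ has at most $N$ vertices, so it cannot contain two disjoint
subtrees with more than $N/2$ vertices each. Hence the vertices $v\in D$ with
$|T(v)|>N/2$ form a vertical path starting at the root of $D$. Its lowest vertex $c$
is the {\em center} of $D$. Among the subsets of $D$ with more than $N/2$ vertices,
every one meets $T(c)$, and every one that is a subtree contains $c$.

\subsection{Light Traversal}
We first show that a block with at most one path in its frame can be crossed between
any two vertices.

\begin{lemma}\label{lem:cross}
Let $D$ be a connected set with a frame of $k\le 1$ paths, and let $x,y\in D$.
There is a path $W$ from $x$ to $y$ in $D$ such that $D-W$ has a thin frame.
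If $k=0$, this frame has at most one path.
\end{lemma}
\begin{proof}
If we remove $\pth(x,y)$ from a subtree $\tau$ containing $x$ and $y$, the proper
ancestors of $\lca(x,y)$ in $\tau$ form a vertical path. Call it the {\em stem}
of $\tau$. What remains of $\tau$ apart from the stem is downward closed.
This settles the case $k=0$.

Now let the frame be $\{P\}$. If $x$ and $y$ lie in the same subtree of the frame,
take $W=\pth(x,y)$. Then $P$ and the stem form a frame, which is thin because it has
at most two paths.

Otherwise, let $\tau_x$ be the subtree of the frame containing $x$, and let $A_x$ be
the set of its neighbors on $P$. This set is nonempty because $D$ is connected.
If $x\in P$, put $\tau_x=\emptyset$ and $A_x=\{x\}$ instead. Define $\tau_y$ and
$A_y$ likewise. Let $a$ be the highest vertex of $A_x\cup A_y$. By symmetry assume
$a\in A_x$, and take any $b\in A_y$. The path $W$ runs from $x$ along a tree path of
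$\tau_x$ to a neighbor of $a$, then along $P$ from $a$ to $b$, and then along a tree
path of $\tau_y$ from a neighbor of $b$ to $y$. The first or the last part is absent
if $\tau_x$ or $\tau_y$ is empty.

The two stems, the part of $P$ above $a$ and the part of $P$ below $b$ form a frame
of $D-W$. A subtree of this frame inside $\tau_x$ or $\tau_y$ has no neighbor on $P$
above $a$. So it can be adjacent only to its own stem and to the part below $b$.
Any other subtree can be adjacent only to the two parts of $P$.
\end{proof}

The light traversal is as follows. If $x$ lies on a spine $P$, let $W$ run from $x$
to the farther end of $P$.

Otherwise $x$ lies in a light block $D$. Since $K$ is connected, $D$ is adjacent to
some spine $P$, and so $|F_D|\le 1$ by (I1). Consider the subpath of $P$ from the
highest neighbor of $D$ down to the bottom, and the subpath from the lowest neighbor
of $D$ up to the top. Together they cover $P$, and each contains all neighbors of $D$
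on $P$. Let $Q$ be the longer one, and let $y\in D$ be adjacent to its first vertex.
The path $W$ crosses $D$ from $x$ to $y$ by Lemma~\ref{lem:cross}, and then
follows $Q$.

In both cases the rest of $P$ is a vertical path with at most $|P|/2$ vertices.
The new blocks are light, so (I2) holds. They are not adjacent to the rest of $P$.
If $D$ was adjacent to only one spine, they are now adjacent to none. If $D$ was
adjacent to two, then $F_D$ was empty, so each new block has at most one path in its
frame and is adjacent to at most one spine. Hence (I1) holds.

\subsection{Heavy Traversal}
In the next lemma some vertices are colored red, and a set is called {\em red} if it
contains a red vertex. Given a path $W$ in a subtree $\tau$, a vertex of $W$ is
{\em hot} if it is red or adjacent to a red component of $\tau-W$.

\begin{lemma}\label{lem:heavy}
Let $\tau$ be a subtree and let $x,c\in\tau$, where $c$ is red. There are a path $W$
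in $\tau$ starting at $x$, and a frame of $\tau-W$ with at most two paths, such that
\begin{itemize}
\item[(a)] no red component of $\tau-W$ contains a path of the frame, and
\item[(b)] either $c\in W$, or the last hot vertex of $W$ has no neighbor in the
component of $\tau-W$ that contains $c$.
\end{itemize}
\end{lemma}

\newcommand{\skel}{%
\draw[gray] (0,7.2)--(0,-0.2) (0,3.1)--(-1.1,2.4)
            (0,2)--(1.2,1.3)--(1.2,0.3) (0,1)--(-1,0.3);
\draw[gray,dashed] (1.2,0.3) .. controls (3,1.3) and (3,5) .. (0,6.3);
\draw[gray,dashed] (-1,0.3) .. controls (-3,1.3) and (-3,4.5) .. (0,5.3);
\foreach \px/\py/\nm/\ps in {0/6.3/u/left,0/5.3/u'/right,0/4.3/f/right,%
0/3.1/w/right,-1.1/2.4/x/below,0/2/z/left,1.2/1.3/a/above,%
1.2/0.3/v/below,-1/0.3/v'/below,0/-0.2/c/below}
{\fill (\px,\py) circle (3pt); \node[\ps] at (\px,\py) {$\nm$};}}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.58]
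\begin{scope}
\skel
\draw[blue,very thick,->] (-1.1,2.4)--(0,3.1)--(0,-0.1);
\node at (0,-1.7) {$W_0$};
\end{scope}
\begin{scope}[xshift=7cm]
\skel
\draw[blue,very thick,->] (-1.1,2.4)--(0,3.1)--(0,2)--(1.2,1.3)--(1.2,0.3)
  .. controls (3,1.3) and (3,5) .. (0,6.3)--(0,4.4);
\node at (0,-1.7) {$W_1$};
\end{scope}
\begin{scope}[xshift=14cm]
\skel
\draw[blue,very thick,->] (-1.1,2.4)--(0,3.1)--(0,1)--(-1,0.3)
  .. controls (-3,1.3) and (-3,4.5) .. (0,5.3)--(0,6.3)
  .. controls (3,5) and (3,1.3) .. (1.2,0.3)--(1.2,1.2);
\node at (0,-1.7) {$W_2$};
\end{scope}
\end{tikzpicture}
\caption{The three paths of Lemma~\ref{lem:heavy}. Straight lines are tree paths and
curves are single edges. The path $U$ lies above $w$. The vertex $u$ may also lie
below $f$.}
\label{fig:heavy}
\end{figure}

\begin{proof}
Let $w=\lca(x,c)$, and let $U$ be the vertical path, possibly empty, formed by the
proper ancestors of $w$ in $\tau$. We try up to three paths $W_0,W_1,W_2$ (see
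Figure~\ref{fig:heavy}). Each $W_i$ will meet $U$ in a subpath, possibly empty, and
$\tau-(U\cup W_i)$ will be downward closed. So the at most two pieces of $U-W_i$
form a frame of $\tau-W_i$. Call the subtrees of this frame {\em $i$-subtrees}.
Call a vertex of $U\cup W_i$ {\em $i$-hot} if it is red or adjacent to a red
$i$-subtree. Suppose that
\begin{equation}\label{eq:star}
\text{every $i$-hot vertex of $U$ lies on $W_i$.}\tag{$*$}
\end{equation}
Then the red components of $\tau-W_i$ are exactly the red $i$-subtrees. So (a) holds,
and the hot vertices of $W_i$ are its $i$-hot vertices.

\medskip\noindent{\em First path.}
Let $W_0=\pth(x,c)$. If $U$ has no $0$-hot vertex, then \eqref{eq:star} and (b) hold
and we are done. Otherwise, let $I$ be the shortest subpath of $U$ containing all
$0$-hot vertices of $U$. The ends of $I$ are $0$-hot.

\medskip\noindent{\em Second path.}
Consider the edges $(v,u)$ such that $\lca(x,v)=w$ and $u$ is a vertex of $U$ that is
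not an inner vertex of $I$. The edge $(w,\pr(w))$ is one of them. Choose one for which
$z=\lca(v,c)$ is lowest. Note that $z$ lies on $\pth(w,c)$ and on $\pth(w,v)$.
Let $f$ be an end of $I$ with $I\subseteq\pth(u,f)$, and let
\[
W_1=\pth(x,v)\ \text{ followed by }\ \pth(u,f).
\]
If $c\notin W_1$, let $B$ be the $1$-subtree containing $c$. It contains neither $x$
nor $z$. So for every $v'\in B$ we have $\lca(x,v')=w$, and $\lca(v',c)$ is strictly
below $z$. By the choice of $(v,u)$,
\begin{equation}\label{eq:inner}
\text{every neighbor of $B$ on $U$ is an inner vertex of $I$.}
\end{equation}
A $1$-subtree that does not contain $c$ contains no ancestor of $x$ or $c$, so it lies
inside a $0$-subtree. Therefore all $1$-hot vertices of $U$ lie on $I$, and
\eqref{eq:star} holds for $W_1$. If (b) also holds, we are done.

\medskip\noindent{\em Third path.}
Otherwise $c\notin W_1$, and the last $1$-hot vertex $u'$ of $W_1$ has a neighbor
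$v'\in B$. By \eqref{eq:inner} we have $u'\ne f$. So $f$, the last vertex of $W_1$,
is $0$-hot but not $1$-hot. Hence $f$ is adjacent to a red $0$-subtree $T(a)$ that
meets $W_1$. As $T(a)$ avoids $U$ and $x$, it contains $v$ and meets $W_1$ exactly in
$L=\pth(a,v)$. The parent of $a$ is the lowest ancestor of $v$ in $U\cup W_0$, which
is $z$. We note two facts about $L$.
\begin{itemize}
\item[(i)] Some vertex of $L$ is red or adjacent to a red component of $T(a)-L$,
because $T(a)$ is red. These components are $1$-subtrees, so that vertex is $1$-hot.
\item[(ii)] $L$ has no neighbor in $B$. Indeed, $c\in B-T(a)$ and $v\in T(a)-B$, so
the subtrees $B$ and $T(a)$ are not nested, and hence are disjoint.
\end{itemize}
So $u'$ comes after $L$ on $W_1$, that is, it lies on $\pth(u,f)$. Let
\[
W_2=\pth(x,v')\ \text{ followed by }\ \pth(u',u)\ \text{ followed by }\ \pth(v,a).
\]
The first part passes through $z$ and avoids $U$ and $T(a)$. Thus $W_2$ is a path, and
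$U\cup W_2$ consists of the ancestors of $x$, $v'$ and $v$ in $\tau$. In particular it
contains $U\cup W_1$, so every $2$-subtree lies inside a $1$-subtree. Hence every
$2$-hot vertex of $U$ is $1$-hot, and lies on $\pth(u',u)$ by the choice of $u'$.
This proves \eqref{eq:star} for $W_2$.

Finally, the components of $T(a)-L$ are also $2$-subtrees, and $W_2$ ends with the
vertices of $L$. By (i), the last hot vertex of $W_2$ lies on $L$. By (ii), it has no
neighbor in $B$. If $c\notin W_2$, the component of $c$ is a $2$-subtree inside $B$.
This proves (b).
\end{proof}

The heavy traversal is as follows. Let $D$ be the heavy block containing $x$, and let
$c$ be its center. Color red all vertices of $T(c)$ and all vertices of $D$ that have
a neighbor on a spine. Take the path $W$ and the frame given by
Lemma~\ref{lem:heavy} for $\tau=D$.

A new block that is heavy meets $T(c)$, so it is red. A new block that is adjacent to
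a spine is red too. By (a), all these blocks have empty frames. They are adjacent to
at most two spines, because $D$ was. Hence (I1) and (I2) hold. This traversal shortens
no spine, but it prepares a light traversal.

\begin{lemma}\label{lem:next}
After a heavy traversal in $K$, if a component $K'$ of $K-W$ contains all spines
of $K$, then its entry is not in a heavy block.
\end{lemma}
\begin{proof}
The entry is adjacent to $W\subseteq D$, so it lies on a spine or in $D-W$. A heavy
block in $D-W$ is a subtree, and hence contains $c$. So we may assume that $c\notin W$,
and need only show that the entry is not in the block $B$ containing $c$. By (a), $B$
is a subtree, so $T(c)\subseteq B$.

Let $t$ be the last hot vertex of $W$. By (b), it is red or adjacent to a red block
other than $B$. In both cases the red vertex involved is outside $T(c)$, so it has a
neighbor on a spine. Therefore $t$ has a neighbor in $K'$. Every neighbor of $B$ on $W$
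is hot, and so by (b) comes strictly before $t$. Thus the last vertex of $W$ with a
neighbor in $K'$ is not adjacent to $B$.
\end{proof}

\subsection*{Correctness}
When a phase ends, each component of the unvisited graph is a block. A light block
satisfies (P) for $N/2$ with its own frame. A heavy block is a subtree by (I2), and we
give it a frame with one path, from its root to its center $c$. The subtrees of this
frame do not contain $c$, so they have at most $N/2$ vertices. Thus (P) holds for the
next phase.

Once $N<1$ there are no blocks, and that phase visits all remaining vertices. Every path
was started at an entry, so $T^*$ is a DFS tree by Lemma~\ref{lem:comp}.

\subsection*{Analysis}
For a component $K$ of the unvisited graph, let $\Phi(K)$ be the sum of
$1+\lfloor\log|P|\rfloor$ over the spines $P$ in $K$. Then $\Phi(K)\le 4(1+\log n)$.
Let $K'$ be a component that remains after a traversal in $K$. A light traversal halves
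a spine, so $\Phi(K')<\Phi(K)$. After a heavy traversal, either $K'$ misses a spine of
$K$ and $\Phi(K')<\Phi(K)$, or $\Phi(K')=\Phi(K)$ and $K'$ performs a light traversal
next, by Lemma~\ref{lem:next}. So $\Phi$ drops at least once in every two stages, and a
phase has at most $8(1+\log n)$ stages. There are $O(\log n)$ phases, which gives the
following theorem.

\begin{theorem}\label{thm:stages}
The algorithm reroots any disjoint subtrees of $T$ in $O(\log^2 n)$ stages.
\end{theorem}

\section{Implementation in the Parallel Environment}
We assign one processor to each vertex and show that a stage takes $O(\log n)$ time.

\subsection{Basic Data Structures}
We use the following classical results.

\begin{theorem}[\cite{Cole88,JaJa92,TV85}]\label{thm:tools}
An EREW PRAM with $k$ processors can do each of the following deterministically in
$O(\log k)$ time: sort $k$ items; compute all prefixes of $k$ items under an associative
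constant-time operation; compute the preorder number, depth and number of descendants
of every vertex of a rooted tree with $k$ vertices.
\end{theorem}

We name each vertex by these three numbers, so that ancestry can be tested in constant
time. A vertical path is specified by its ends. From them, any vertex can tell whether
it lies on the path, and at which position.

Processors communicate by {\em aggregation}. Each processor submits $O(1)$ pairs
(key, value), and for $O(1)$ keys of its choice it learns the minimum, maximum or sum
of the values submitted with that key. Keys and values have $O(1)$ words. This takes
$O(\log n)$ time: sort the pairs and the requests by key, do prefix computations within
each key, and sort the answers back. With one aggregation a vertex can read a record of
its parent. With one aggregation, also, every component, block or subtree can select an
extreme vertex or edge and announce it to its members. For instance, $\lca(x,y)$ is the
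deepest vertex that is an ancestor of both $x$ and $y$.

\subsection{Implementation of $\DD$}
For each vertex $v$ we store an array of those neighbors of $v$ that are its ancestors,
sorted by depth. The arrays have total size $O(m)$. With $m$ processors they are built
in $O(\log n)$ time: number the tree, let each edge read the names of its ends by
aggregation, and sort the edges by lower end and then by the depth of the upper end.

Let $P$ have top $a$ and bottom $b$. In the array of $v$, the ancestors of $b$ form a
prefix, and the vertices at least as deep as $a$ form a suffix. The vertices of $P$ are
those in both. So two binary searches answer the query. They read only the array of
$v$. Hence a {\em batch} of queries, with $O(1)$ queries per vertex, takes $O(\log n)$
time without concurrent reads.

\subsection{Implementation of a stage}
Each unvisited vertex stores identifiers of its component and its block, the entry and
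the spines of its component, and the frame of its block. This is $O(1)$ words. All
components work simultaneously, and the constantly many cases of the algorithm are run
one after another.

A query finds an edge only from its lower end. We therefore note that {\em an edge
between a block and a spine has its lower end in the block}. This is because the block
lies inside one of the subtrees in (P), which contains no spine vertex.

\begin{enumerate}
\item \textbf{Finding the subtrees of a frame.}
Their roots are the vertices of the downward closed set whose parents are outside it.
Subtrees are intervals of the preorder, so each vertex of the set belongs to the last
root at or before it in preorder. One prefix computation finds this root.

\item \textbf{Finding $W$ in a light traversal.}
The vertices of $D$ query the spines of $K$, which determines $P$, $Q$ and $y$. The
vertices of $\tau_x$ and $\tau_y$ in Lemma~\ref{lem:cross} query the path of $F_D$,
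which determines $a$, $b$ and the edges to them.

\item \textbf{Finding $W$ in a heavy traversal.}
The center is found by aggregation, and the red vertices by queries to the spines.
The $i$-subtrees are found as in item~1. Those that are red query $U$ and the vertical
pieces of $W_i$. This yields $I$ and $u'$, and the answers from $B$ yield the test
of (b) and $v'$. To choose $(v,u)$, note that $\lca(x,v)=w$ exactly when the lowest
ancestor of $v$ in $U\cup W_0$ lies on $\pth(w,c)$, and that this ancestor is then
$\lca(v,c)$. It is either $v$ or the parent of the root of the $0$-subtree of $v$.
Every such $v$ queries the at most two paths that form $U$ without the inner vertices
of $I$, and one aggregation selects the edge.

\item \textbf{Adding $W$ to $T^*$.}
The path $W$ consists of at most six vertical pieces. Each vertex computes its position
on $W$, and finds its predecessor by aggregation.

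\item \textbf{Finding the new blocks.}
Every vertex of $D-W$ queries the at most four paths of the frame of $D-W$. This shows
which subtrees and paths are adjacent to which paths. Link two paths if they are adjacent
to each other or to a common subtree. The components of $D-W$ can be read off from the
resulting graph on at most four nodes. A subtree adjacent to no path is a component
by itself.

\item \textbf{Finding the new components.}
The components of $K-W$ are found as in item~5, with the spines as the paths and the
blocks in place of the subtrees.

\item \textbf{Finding the new entries.}
Consider the edges between $W$ and $K-W$. For those whose lower end is in $K-W$, every
vertex of $K-W$ queries the pieces of $W$. If the lower end is on $W$, the upper end is
on a spine or in a block. In the latter case the lower end was not on a spine, so both
ends were in $D$. The upper end then lies on a path of the frame of $D-W$, since the rest
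of $D-W$ is downward closed. So every vertex of $W$ queries these paths and the spines,
at most eight paths in all. Each of them lies within one component of $K-W$. One
aggregation now gives each component its last neighbor on $W$ and its entry.
\end{enumerate}

\subsection{Analysis}
A stage uses $O(1)$ batches of queries, aggregations and prefix computations. So do the
reduction of Section~\ref{sec:reduction} and the choice of frames between two phases.
Each of these therefore takes $O(\log n)$ time on $n$ processors. By
Theorem~\ref{thm:stages}, an update takes $O(\log^3 n)$ time. Together with the
construction of $\DD$, this proves Theorem~\ref{thm:main}.\qed

\medskip
Rebuilding $\DD$ after each update gives the fully dynamic result of~\cite{Khan17}.

\begin{theorem}
Starting from a given DFS forest, an EREW PRAM with $m+n$ processors can maintain a DFS
forest under any online sequence of updates in $O(\log^3 n)$ time per update.
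\end{theorem}

\section{Applications in other models of computation}
In the semi-streaming model the edges are read in passes, and $O(n)$ words of memory are
available. Apart from $\DD$, our algorithm stores only $O(n)$ words. A batch of queries
can be answered without $\DD$ in one pass, by keeping the best two edges seen so far for
each query. The entries in Section~\ref{sec:reduction} are also found in one pass. We
thus recover another result of~\cite{Khan17}.

\begin{theorem}
Starting from a given DFS forest, a semi-streaming algorithm with $O(n)$ words of memory
can maintain a DFS forest using $O(\log^2 n)$ passes per update.
\end{theorem}

\section{Conclusion}
Bounding the number of paths next to each subtree by two, instead of the number of paths
in each component by one, reduces parallel rerooting to two short lemmas. We have not
revisited the extensions in~\cite{Khan17} to several simultaneous updates and to
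distributed networks. Our algorithm still spends $O(\log n)$ stages on halving paths in
each phase. It would be interesting to know whether $O(\log n)$ stages in total suffice.

\end{document}
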